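\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\Prob}{\mathbb P}
\newcommand{\RE}{\mathcal H}
\newcommand{\RF}{\mathcal R}
\newcommand{\Rin}{\mathcal R_{\mathrm{in}}}
\newcommand{\Rout}{\mathcal R_{\mathrm{out}}}
\newcommand{\cg}{\hat\mu}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}

\title{Sharp coarse-graining estimates for Markov chains}
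\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projection of a continuous-time Markov chain onto a set of clusters can be approximated by a Markovian \emph{effective dynamics}. We determine the worst-case error of this approximation under the log-Sobolev assumption of Hilder and Sharma. Let $\alpha$ be the log-Sobolev constant of the clusters, $\kappa$ the largest rate of leaving a cluster and $\Delta$ the entropy dissipated by the full chain. For all times and all initial data, the error in relative entropy grows by at most $\kappa\Delta/\alpha$, and the factor $\kappa/\alpha$ cannot be lowered. For reversible chains the error in total variation grows by at most $50(\kappa/\alpha)\Delta/\log(1+\sqrt\Delta)$. The same holds without reversibility if $\kappa$ also bounds the exit rates of the time-reversed chain. Examples show that the resulting total-variation bounds are optimal up to universal constants, both for reversible and for general chains. For averaging problems with scale-separation $\e$ we obtain the sharp, uniform-in-time entropy rates: $\e$ for arbitrary and $\e^2$ for positive initial data.
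\end{abstract}

\section{Introduction}

Markov chains used in molecular dynamics and chemical kinetics often have far more states than one can simulate or wishes to observe. A common remedy is to group the states into clusters and to let a smaller chain jump between the clusters, at rates computed as if each cluster were in equilibrium. For diffusions this closure was analysed by Legoll and Leli\`evre~\cite{LL10}, who bounded its error in terms of a log-Sobolev constant on the level sets of the coarse-graining map; see~\cite{DLPSS18,HNS20} for extensions. Hilder and Sharma~\cite{HS24} proved the corresponding first estimates for Markov chains. Their constants are not explicit and depend on the whole chain, and their best rate requires a finite time horizon and positive initial data. In this article we replace these estimates by explicit ones which are free of the dimension, and show that the new estimates are optimal.

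\subsection{Coarse-graining and effective dynamics}

Let $L$ be an irreducible generator on a finite set $\X$, with stationary measure $\rho$, and let $\mu_t$ solve $\partial_t\mu=L^T\mu$. A surjective \emph{coarse-graining map} $\xi:\X\to\Y$, with $|\Y|\ge2$, divides $\X$ into the clusters $\Lambda_y=\xi^{-1}(y)$. The \emph{coarse-grained dynamics} is the push-forward $\cg_t=\xi_\#\mu_t$. The \emph{effective dynamics} is
\begin{equation}\label{eq:eff}
\partial_t\eta=N^T\eta,\qquad N(y,y')\coloneqq\sum_{x\in\Lambda_y,\;x'\in\Lambda_{y'}}\rho(x|y)L(x,x'),
\end{equation}
where $\rho(\cdot|y)$ is $\rho$ conditioned on $\Lambda_y$. We write $\RE$ for the relative entropy and
\[
\Delta_t\coloneqq\RE(\mu_0|\rho)-\RE(\mu_t|\rho)\in[0,\RE(\mu_0|\rho)]
\]
for the entropy dissipated up to time $t$.

Suppose that each $\rho(\cdot|y)$ satisfies a log-Sobolev inequality with constant $\alpha$ for the jumps inside $\Lambda_y$ (see~\eqref{eq:LSI} below). The main theorem of~\cite{HS24}, Theorem~3.1 there, states that
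\begin{equation}\label{eq:HS}
\RE(\cg_t|\eta_t)\le\RE(\cg_0|\eta_0)+C\sqrt{\Delta_t/\alpha},\qquad C=C(L,N,\rho).
\end{equation}
On a bounded time interval the constant can be taken independent of $\xi$. If moreover the initial data are positive, the square root can be removed, at the cost of doubling the initial error and of a constant which depends on the data. Whether these two improvements hold for all times is left open in~\cite[Remarks~3.2 and~3.9]{HS24}. More recently Hilder, van Meurs and Sharma~\cite{HMS26} proved positive lower bounds for the log-Sobolev constant of an irreducible generator with respect to any positive measure, and used them to dispense with the log-Sobolev assumption in the estimates of~\cite{HS24}.

For diffusions the last term in~\eqref{eq:HS} is replaced by the much smaller $C\Delta_t/\alpha^2$~\cite{LL10,DLPSS18}, so that the total-variation error is of order $\alpha^{-1}$, against the $\alpha^{-1/4}$ given by~\eqref{eq:HS}. We therefore ask:
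\begin{center}
\emph{How large can the error of the effective dynamics of a Markov chain really be?}
\end{center}

\subsection{Main results, novelty and outline of the article}

Besides $\alpha$ and $\Delta_t$, the answer involves the largest rate $\kappa$ at which the chain leaves a cluster, and the same quantity $\kappa^*$ for the time-reversed chain. Our first result, Theorem~\ref{thm:ent}, is that for all $t\ge0$ and all initial data
\begin{equation}\label{eq:intro1}
\RE(\cg_t|\eta_t)\le\RE(\cg_0|\eta_0)+\frac\kappa\alpha\,\Delta_t .
\end{equation}
Since $\kappa\le\max_x|L(x,x)|$, this settles both questions above (see also Corollary~\ref{cor:HS}). For no value of $\kappa$ and $\alpha$ can the factor $\kappa/\alpha$ be replaced by a smaller one (Proposition~\ref{prop:const}). In particular the entropy estimate for diffusions does not carry over to jump processes.

Its consequence in total variation does carry over. Our second result, Theorem~\ref{thm:TV}, is that
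\begin{equation}\label{eq:intro2}
\|\cg_t-\eta_t\|_{\TV}\le\|\cg_0-\eta_0\|_{\TV}+50\,\frac{\max\{\kappa,\kappa^*\}}{\alpha}\,F(\Delta_t),\qquad F(r)\coloneqq\frac{r}{\log(1+\sqrt r)},
\end{equation}
with $F(0)=0$. Together these estimates determine the worst-case error. Among all systems with $\kappa/\alpha\le\e\le1$, $\RE(\mu_0|\rho)\le H$ and $\eta_0=\cg_0$, the supremum of $\|\cg_t-\eta_t\|_{\TV}$ is, up to universal constants,
\[
\min\bigl\{1,\sqrt{\e H}\bigr\}\ \text{ for general chains},\qquad
\min\Bigl\{1,\frac{\e H}{\log(1+\sqrt H)}\Bigr\}\ \text{ for reversible chains}.
\]
This is Theorem~\ref{thm:sharp}. Thus the function $F$ in~\eqref{eq:intro2} has the correct order, including its logarithm, and $\kappa^*$ cannot be omitted.

For generators of the form $\e^{-1}Q+G$, an entropy error $C(T)\e$ on $[0,T]$ is obtained in~\cite[Theorem~4.5]{HS24} for positive initial data. It is expected there that positivity is unnecessary and that the rate is sharp. Theorem~\ref{thm:eps} confirms the first expectation, uniformly in time. The second is correct only if clusters may initially be empty or nearly so: for uniformly positive data the rate is $\e^2$.

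\paragraph{Novelty.}
The control of the conditional entropy by the dissipation is the strategy of~\cite{LL10,HS24}. The new point in~\eqref{eq:intro1} is to keep the Fisher information of $\cg_t$ with respect to $\eta_t$, which is discarded in~\cite{HS24}, and to use it edge by edge. The convex duality behind this step also underlies the entropy--large-deviation inequality of~\cite{HPST20}. The proof of~\eqref{eq:intro2} is of a different kind. We regard the jumps between clusters as a source term for the dynamics inside the clusters, show that the conditional entropy of this source is paid for by the dissipation, and test against the backward effective equation.

A discrete-time version of $\kappa$ appears in the decomposition theorems of Jerrum, Son, Tetali and Vigoda~\cite{JSTV04}, which concern Poincar\'e and log-Sobolev constants. Other error bounds for reduced chains include $L^2$ estimates for Markov state models with a lag time~\cite{SNS10} and bounds in terms of the defect from exact aggregation~\cite{MS24}. For fixed $Q$ and $G$, an error of order $\e$ in total variation is familiar from singular perturbation theory~\cite{YZ13}. The content of~\eqref{eq:intro2} is that it needs no such structure and has a universal constant.

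\paragraph{Outline of the article.}
Section~\ref{sec:setup} fixes the notation. The two general estimates are proved in Section~\ref{sec:general} and applied to averaging problems in Section~\ref{sec:eps}. Section~\ref{sec:sharp} contains the lower bounds, and Section~\ref{sec:disc} some closing comments.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Preliminaries and notation}

For $a\ge0$, $b>0$ and $p\in\R$ let
\[
\psi(a|b)\coloneqq a\log\frac ab-a+b,\qquad \phi(p)\coloneqq e^p-1-p.
\]
The function $\psi$ is non-negative, jointly convex and homogeneous of degree one. We will use the elementary relations
\begin{align}
(a-b)p&\le\psi(a|b)+b\,\phi(p),\label{eq:young}\\
\psi(a|c)&=\psi(a|b)+\psi(b|c)+(a-b)\log(b/c)\qquad(c>0),\label{eq:three}\\
\phi(\lambda p)&\le p^2\phi(\lambda)\qquad(\lambda\ge0,\ |p|\le1).\label{eq:phi}
\end{align}
The first follows by optimising in $p$, the second by expanding, and the third from the power series of $\phi$.

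We write $\PP$ and $\PP_+$ for the probability measures and the strictly positive probability measures on a finite set. The relative entropy is $\RE(\nu|\zeta)=\sum_x\nu(x)\log(\nu(x)/\zeta(x))\in[0,\infty]$, and $\|\nu-\zeta\|_{\TV}=\sum_x|\nu(x)-\zeta(x)|$. They satisfy
\begin{equation}\label{eq:CKP}
\frac12\|\nu-\zeta\|_{\TV}^2\le\RE(\nu|\zeta)\le\sum_x\frac{(\nu(x)-\zeta(x))^2}{\zeta(x)},
\end{equation}
where the first bound is the Csisz\'ar--Kullback--Pinsker (CKP) inequality. For a matrix $M$ with non-negative off-diagonal entries and $\nu,\zeta\in\PP_+$, the Fisher information is
\[
\RF_M(\nu|\zeta)\coloneqq\sum_{x\ne x'}\zeta(x)M(x,x')\,\psi\bigl(\ell(x)\big|\ell(x')\bigr),\qquad\ell=\nu/\zeta .
\]
The pair $(\zeta,M)$ satisfies the (modified) log-Sobolev inequality with constant $\alpha$ if $\alpha\RE(\cdot|\zeta)\le\RF_M(\cdot|\zeta)$ on $\PP_+$. Let $L^y$ be the restriction of $L$ to $\Lambda_y\times\Lambda_y$. Our assumption is that of~\cite[Theorem~3.1]{HS24}: for some $\alpha>0$,
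\begin{equation}\label{eq:LSI}\tag{LSI}
\forall y\in\Y,\ \forall\nu\in\PP_+(\Lambda_y):\quad\alpha\,\RE\bigl(\nu|\rho(\cdot|y)\bigr)\le\RF_{L^y}\bigl(\nu|\rho(\cdot|y)\bigr).
\end{equation}
The next lemma gives two ways of checking it. Part~(i) is standard. Part~(ii) is a crude form of the lower bounds of~\cite{HMS26}, and shows that~\eqref{eq:LSI} holds whenever the jumps inside each cluster are irreducible.

\begin{lem}\label{lem:LSI}
Let $\zeta$ be a positive probability measure on $n\ge2$ points, with minimum $\zeta_*$.
\begin{enumerate}[label=(\roman*)]
\item If $M(x,x')\ge a\zeta(x')$ for all $x\ne x'$, then $(\zeta,M)$ satisfies the log-Sobolev inequality with constant $a$.
\item If $M$ is irreducible with smallest positive off-diagonal entry $M_*$, then $(\zeta,M)$ satisfies it with constant $M_*\zeta_*^2/(4n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Jensen's inequality $\sum_{x'}\zeta(x')\psi(\ell(x)|\ell(x'))\ge\psi(\ell(x)|1)$. For (ii) let $\delta=\max\sqrt\ell-\min\sqrt\ell$. Since $\psi(a|b)\ge(\sqrt a-\sqrt b)^2$, the Cauchy--Schwarz inequality along a simple path from a maximiser to a minimiser of $\ell$ gives $\RF_M(\nu|\zeta)\ge\zeta_*M_*\delta^2/n$. By~\eqref{eq:CKP} and $\ell\le1/\zeta_*$ we have $\RE(\nu|\zeta)\le(\max\ell-\min\ell)^2\le4\delta^2/\zeta_*$.
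\end{proof}

\subsection{Exit rates and conditional entropy}

Write $x\sim x'$ if $\xi(x)=\xi(x')$, and let $L^*(x,x')=\rho(x')L(x',x)/\rho(x)$ be the time-reversed generator. The exit rates are
\[
k(x)\coloneqq\sum_{x'\not\sim x}L(x,x'),\qquad k^*(x)\coloneqq\sum_{x'\not\sim x}L^*(x,x'),\qquad\kappa\coloneqq\max_xk(x),\qquad\kappa^*\coloneqq\max_xk^*(x).
\]
If $L$ is reversible, then $\kappa^*=\kappa$.

For $v:\X\to\R$ let $\av v=\sum_x\rho(x)v(x)$ and $Pv(y)=\sum_{x\in\Lambda_y}\rho(x|y)v(x)$. We identify a function $w$ on $\Y$ with $w\circ\xi$. Then $P$ is a conditional expectation, $\av{vw}=\av{(Pv)w}$, and~\eqref{eq:eff} reads $Nw=PLw$. In particular $\xi_\#\rho$ is stationary for $N$. For $v>0$ define
\[
\Ent(v)\coloneqq\av{\psi(v|Pv)}=\av{v\log(v/Pv)},\qquad
\Rin(v)\coloneqq\sum_{x\sim x'}\rho(x)L(x,x')\psi\bigl(v(x)\big|v(x')\bigr),
\]
and let $\Rout(v)$ be the same sum over the pairs $x\not\sim x'$. Taking $b=Pv$ in~\eqref{eq:three} shows that
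\begin{equation}\label{eq:var}
\Ent(v)\le\av{\psi(v|w)}\quad\text{for every }w:\Y\to(0,\infty).
\end{equation}
Applying~\eqref{eq:LSI} to $\nu=(v/Pv)\rho(\cdot|y)$, multiplying by $\xi_\#\rho(y)Pv(y)$ and summing over $y$ gives
\begin{equation}\label{eq:LSI2}
\alpha\Ent(v)\le\Rin(v).
\end{equation}

For $\mu_0\in\PP_+(\X)$ we set
\[
f_t\coloneqq\mu_t/\rho,\qquad u_t\coloneqq Pf_t=\cg_t/\xi_\#\rho,\qquad E_t\coloneqq\Ent(f_t).
\]
Then $f_t>0$ and $\partial_tf=L^*f$. The standard identity $\frac d{dt}\RE(\mu_t|\rho)=-\RF_L(\mu_t|\rho)$ (see~\cite{BT06}) and~\eqref{eq:LSI2} yield
\begin{equation}\label{eq:budget}
\int_0^t\bigl[\Rin(f_s)+\Rout(f_s)\bigr]ds=\Delta_t,\qquad\int_0^tE_s\,ds\le\frac{\Delta_t}\alpha .
\end{equation}

\section{General error estimates}\label{sec:general}

The following two theorems are our main upper bounds. Neither requires reversibility or positive initial data.

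\begin{theorem}\label{thm:ent}
Assume~\eqref{eq:LSI}. For all $\mu_0\in\PP(\X)$, $\eta_0\in\PP(\Y)$ and $t\ge0$,
\begin{equation}\label{eq:ent}
\RE(\cg_t|\eta_t)\le\RE(\cg_0|\eta_0)+\frac\kappa\alpha\bigl[\RE(\mu_0|\rho)-\RE(\mu_t|\rho)\bigr].
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:TV}
Assume~\eqref{eq:LSI} and let $K=\max\{\kappa,\kappa^*\}$. For all $\mu_0\in\PP(\X)$, $\eta_0\in\PP(\Y)$ and $t\ge0$,
\begin{equation}\label{eq:TV}
\|\cg_t-\eta_t\|_{\TV}\le\|\cg_0-\eta_0\|_{\TV}+50\,\frac K\alpha\,F(\Delta_t).
\end{equation}
\end{theorem}

The function $F$ from~\eqref{eq:intro2} is continuous and increasing, with $F(r)\ge\sqrt r$. Both estimates therefore become uniform in time when $\Delta_t$ is replaced by $\RE(\mu_0|\rho)$, and uniform in the initial data when it is replaced by $\log(1/\rho_*)$, where $\rho_*=\min_x\rho(x)$.

\begin{rem}\label{rem:pos}
It suffices to prove the estimates of this section for positive initial data. Indeed, replace $\mu_0$ by $(1-\theta)\mu_0+\theta\rho$ and $\eta_0$ by $(1-\theta)\eta_0+\theta\xi_\#\rho$. By convexity this does not increase the initial error. As $\theta\to0$ the quantity $\Delta_t$ converges, and the left-hand sides are lower semicontinuous.
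\end{rem}

\subsection{The estimate in relative entropy}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Let $w=\log(\cg_t/\eta_t)$ and $p(x,x')=w(x')-w(x)$, which vanishes for $x\sim x'$. Since $\eta_t=u_te^{-w}\xi_\#\rho$ and $N=PL$ on functions of $y$,
\begin{align}
\frac d{dt}\RE(\cg_t|\eta_t)&=\sum_yw\,\partial_t\cg_t-\sum_ye^w\,\partial_t\eta_t=\av{f_tLw}-\av{u_te^{-w}Le^w}\notag\\
&=\sum_{x\not\sim x'}\rho(x)L(x,x')\Bigl[\bigl(f_t(x)-u_t(x)\bigr)p(x,x')-u_t(x)\phi\bigl(p(x,x')\bigr)\Bigr].\label{eq:dH}
\end{align}
By~\eqref{eq:young} the square bracket is at most $\psi(f_t(x)|u_t(x))$. Summing over $x'$ we find
\begin{equation}\label{eq:dH2}
\frac d{dt}\RE(\cg_t|\eta_t)\le\av{k\,\psi(f_t|u_t)}\le\kappa E_t .
\end{equation}
Integrating and using~\eqref{eq:budget} gives~\eqref{eq:ent}.
\end{proof}

The same computation gives~\eqref{eq:HS} itself for all times with a constant independent of $\xi$, which is the form of the question in~\cite[Remark~3.9]{HS24}.

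\begin{cor}\label{cor:HS}
Assume~\eqref{eq:LSI}, and let $\beta>0$ be a log-Sobolev constant of $(\rho,L)$. Then~\eqref{eq:HS} holds for all $t\ge0$ with $C=\max_x|L(x,x)|\sqrt{\beta^{-1}\log(1/\rho_*)}$.
\end{cor}
\begin{proof}
By~\eqref{eq:var} with $w=1$ we have $E_s\le\RE(\mu_s|\rho)\le\beta^{-1}\RF_L(\mu_s|\rho)$, so that $\int_0^tE_s\,ds\le\beta^{-1}\log(1/\rho_*)$. Take the geometric mean of this bound and the one in~\eqref{eq:budget}, and use~\eqref{eq:dH2}.
\end{proof}

\subsection{The estimate in total variation}

We begin with some reductions. Since $e^{tN^T}$ is a contraction in total variation, we may assume that $\eta_0=\cg_0$. By rescaling time we may assume that $K=1$. If $\alpha\le1$ or $\Delta_t=0$, then~\eqref{eq:TV} follows from Theorem~\ref{thm:ent} and the CKP inequality, because $\sqrt{2\Delta_t/\alpha}\le\sqrt2F(\Delta_t)/\alpha$ in these cases. In this subsection we therefore fix $t$ and assume
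\[
\mu_0\in\PP_+(\X),\qquad\eta_0=\cg_0,\qquad0\le k,k^*\le1\le\alpha,\qquad\Delta\coloneqq\Delta_t>0.
\]

Split $L^*=A+B$ into the generators of the jumps inside and between clusters,
\[
Av(x)=\sum_{x'\sim x}L^*(x,x')\bigl(v(x')-v(x)\bigr),\qquad Bv(x)=\sum_{x'\not\sim x}L^*(x,x')\bigl(v(x')-v(x)\bigr),
\]
and define $S_\tau\coloneqq e^{-\tau}e^{\tau A}$ and
\begin{equation}\label{eq:h}
h_s(x)\coloneqq(f_s+Bf_s)(x)=\bigl(1-k^*(x)\bigr)f_s(x)+\sum_{x'\not\sim x}L^*(x,x')f_s(x').
\end{equation}
The operator $S_\tau$ preserves strict positivity. Also $h_s>0$, because~\eqref{eq:h} is a convex combination. From $\partial_sf=Af-f+h$ we obtain the Duhamel formula
\begin{equation}\label{eq:duhamel}
f_r=S_rf_0+\int_0^rS_{r-s}h_s\,ds .
\end{equation}

The proof of Theorem~\ref{thm:TV} rests on four lemmas. The first shows that $S_\tau$ contracts the conditional entropy at rate $\alpha$, even though $\rho(\cdot|y)$ need not be stationary for $A$.

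\begin{lem}\label{lem:S}
For every $v:\X\to(0,\infty)$,
\begin{equation}\label{eq:A}
PAv=P\bigl((k^*-k)v\bigr),\qquad\bigl|\av{(Av)\log(v/Pv)}+\Rin(v)\bigr|\le\Ent(v).
\end{equation}
Moreover $PS_\tau v\le Pv$ and $\Ent(S_\tau v)\le e^{-\alpha\tau}\Ent(v)$ for all $\tau\ge0$.
\end{lem}
\begin{proof}
For any real function $v$ we have $\av{L^*v}=0$ and $\av{Bv}=\av{(k-k^*)v}$, and hence $\av{Av}=\av{(k^*-k)v}$. Since $A$ commutes with multiplication by functions on $\Y$, the first part of~\eqref{eq:A} follows. Next apply~\eqref{eq:three} with $a=v(x')$, $b=v(x)$ and $c=Pv(x)=Pv(x')$ for $x\sim x'$, multiply by $\rho(x)L^*(x,x')=\rho(x')L(x',x)$ and sum. This gives
\[
\av{(Av)\log(v/Pv)}+\Rin(v)=\av{A\,\psi(v|Pv)}=\av{(k^*-k)\,\psi(v|Pv)},
\]
and $|k^*-k|\le1$ yields the second part.

Let $v_\tau=S_\tau v$. Then $\partial_\tau Pv_\tau=P((k^*-k-1)v_\tau)\le0$. By~\eqref{eq:A} and~\eqref{eq:LSI2},
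\[
\frac d{d\tau}\Ent(v_\tau)=\av{(\partial_\tau v_\tau)\log(v_\tau/Pv_\tau)}=\av{(Av_\tau)\log(v_\tau/Pv_\tau)}-\Ent(v_\tau)\le-\Rin(v_\tau)\le-\alpha\Ent(v_\tau).\qedhere
\]
\end{proof}

The second lemma bounds the total conditional entropy fed into~\eqref{eq:duhamel}.

\begin{lem}\label{lem:source}
For $0\le T\le t$ we have $\displaystyle\Ent(f_0)+\int_0^T\Ent(h_s)\,ds\le3\Delta+E_T$.
\end{lem}
\begin{proof}
We omit the time index. By~\eqref{eq:var} and~\eqref{eq:three},
\[
\Ent(h)\le\av{\psi(h|u)}=\av{\psi(h|f)}+E+\av{(Bf)\log(f/u)}.
\]
Jensen's inequality for the convex combination~\eqref{eq:h} gives
\[
\av{\psi(h|f)}\le\sum_{x\not\sim x'}\rho(x)L^*(x,x')\psi\bigl(f(x')\big|f(x)\bigr)=\Rout(f).
\]
Since $\dot E=\av{(Af+Bf)\log(f/u)}$, the bound in~\eqref{eq:A} shows that $\av{(Bf)\log(f/u)}\le\dot E+\Rin(f)+E$. Altogether
\[
\Ent(h)\le\Rin(f)+\Rout(f)+2E+\dot E.
\]
Integrate over $[0,T]$ and use~\eqref{eq:budget} and $\alpha\ge1$.
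\end{proof}

For $v:\X\to\R$ and $g:\Y\to\R$ define
\[
J(v,g)\coloneqq\av{(v-Pv)Lg},\qquad\Gamma g(y)\coloneqq\sum_{y'}N(y,y')\bigl(g(y')-g(y)\bigr)^2 .
\]
The bilinear form $J$ measures the closure error. Indeed $\av{u_sLw}=\av{f_sNw}$ for $w:\Y\to\R$, so that for any smooth curve $w_s$ of such functions
\begin{equation}\label{eq:closure}
\frac d{ds}\av{f_sw_s}=\av{f_s(\partial_s+N)w_s}+J(f_s,w_s).
\end{equation}
The third lemma is a conditional version of the usual entropy form of Bennett's inequality.

\begin{lem}\label{lem:pair}
For $v>0$, $g:\Y\to[0,1]$ and $\lambda>0$ we have $\lambda J(v,g)\le\Ent(v)+\phi(\lambda)\av{v\,\Gamma g}$.
\end{lem}
\begin{proof}
Only jumps between clusters contribute to $Lg$. Since $k\le1$ we have $|Lg|\le1$ and, by the Cauchy--Schwarz inequality, $P((Lg)^2)\le\Gamma g$. Now~\eqref{eq:young} and~\eqref{eq:phi} give
\[
\lambda J(v,g)\le\Ent(v)+\av{(Pv)\,\phi(\lambda Lg)}\le\Ent(v)+\phi(\lambda)\av{(Pv)(Lg)^2}\le\Ent(v)+\phi(\lambda)\av{v\,\Gamma g}.\qedhere
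\]
\end{proof}

The last lemma is an energy estimate for the backward equation. It is what makes the final bound uniform in time without any mixing assumption on $N$.

\begin{lem}\label{lem:energy}
Let $0\le T\le t$, and let $g_s:\Y\to[0,1]$ solve $\partial_sg=-Ng$ on $[0,T]$. Then
\[
\av{f_0\,\Gamma g_0}+\int_0^T\av{h_s\,\Gamma g_s}\,ds\le13+60\,\frac\Delta\alpha .
\]
\end{lem}
\begin{proof}
We first bound $\Sigma(g)\coloneqq\int_0^T\av{f_s\Gamma g_s}\,ds$. Note that $(\partial_s+N)g^2=\Gamma g$ and $\Gamma(1-g^2)\le4\Gamma g$. Using~\eqref{eq:closure} with $w=g^2$, Lemma~\ref{lem:pair} with $\lambda=1/5$, and~\eqref{eq:budget}, we find
\[
\Sigma(g)\le1+\int_0^TJ(f_s,1-g_s^2)\,ds\le1+5\frac\Delta\alpha+20\,\phi(1/5)\,\Sigma(g).
\]
As $20\phi(1/5)<1/2$, it follows that $\Sigma(g)\le2+10\Delta/\alpha$.

The function $\tilde g=(1+Ng)/2$ also takes values in $[0,1]$ and solves the backward equation, so that $\Sigma(\tilde g)$ obeys the same bound. Moreover
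\[
-\partial_s\Gamma g(y)=4\sum_{y'}N(y,y')\bigl(g(y')-g(y)\bigr)\bigl(\tilde g(y')-\tilde g(y)\bigr)\le2\Gamma g(y)+2\Gamma\tilde g(y).
\]
By~\eqref{eq:A} we have $Ph=\partial_su+u-PAf\le\partial_su+2u$. Integrating by parts in time and using $0\le\Gamma g\le1$,
\[
\av{f_0\Gamma g_0}+\int_0^T\av{h_s\Gamma g_s}\,ds\le2\Sigma(g)+\av{u_T\Gamma g_T}-\int_0^T\av{u_s\,\partial_s\Gamma g_s}\,ds\le1+4\Sigma(g)+2\Sigma(\tilde g),
\]
which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
Choose $D\subset\Y$ with $\|\cg_t-\eta_t\|_{\TV}=2(\cg_t(D)-\eta_t(D))$, and let $g_r=e^{(t-r)N}\mathbf 1_D$. Then $0\le g_r\le1$, $\av{f_tg_t}=\cg_t(D)$ and $\av{f_0g_0}=\eta_t(D)$. By~\eqref{eq:closure}, \eqref{eq:duhamel} and the substitution $\tau=r-s$,
\[
\frac12\|\cg_t-\eta_t\|_{\TV}=\int_0^tJ(f_r,g_r)\,dr=\int_0^tI(\tau)\,d\tau,\qquad
I(\tau)\coloneqq J(S_\tau f_0,g_\tau)+\int_0^{t-\tau}J(S_\tau h_s,g_{s+\tau})\,ds .
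\]
Fix $\tau$ and $\lambda>0$. We apply Lemma~\ref{lem:pair} and Lemma~\ref{lem:S} to each term of $I(\tau)$. We then use Lemmas~\ref{lem:source} and~\ref{lem:energy} with $T=t-\tau$, the latter for the solution $s\mapsto g_{s+\tau}$. This gives
\begin{align*}
\lambda I(\tau)&\le e^{-\alpha\tau}\Bigl[\Ent(f_0)+\int_0^{t-\tau}\Ent(h_s)\,ds\Bigr]+\phi(\lambda)\Bigl[\av{f_0\Gamma g_\tau}+\int_0^{t-\tau}\av{h_s\Gamma g_{s+\tau}}\,ds\Bigr]\\
&\le e^{-\alpha\tau}\bigl(3\Delta+E_{t-\tau}\bigr)+\phi(\lambda)\Bigl(13+60\frac\Delta\alpha\Bigr).
\end{align*}
Take $\lambda=\lambda_0e^{-\alpha\tau/2}$ with $\lambda_0=\log(1+\sqrt\Delta)$. Then $\phi(\lambda)\le e^{-\alpha\tau}\phi(\lambda_0)$ by~\eqref{eq:phi}, and therefore
\[
I(\tau)\le\frac{e^{-\alpha\tau/2}}{\lambda_0}\Bigl[3\Delta+E_{t-\tau}+\phi(\lambda_0)\Bigl(13+60\frac\Delta\alpha\Bigr)\Bigr].
\]
Integrating in $\tau$, and using~\eqref{eq:budget} for the term $E_{t-\tau}$, we arrive at
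\begin{equation}\label{eq:almost}
\|\cg_t-\eta_t\|_{\TV}\le\frac2{\alpha\lambda_0}\Bigl[7\Delta+\phi(\lambda_0)\Bigl(26+120\frac\Delta\alpha\Bigr)\Bigr].
\end{equation}
The claim is that the left-hand side is at most $50\Delta/(\alpha\lambda_0)$, which is trivial if this number exceeds $2$. Otherwise $\Delta/\alpha\le\lambda_0/25\le\sqrt\Delta/25$. Since
\[
\phi(\lambda_0)=\sqrt\Delta-\log(1+\sqrt\Delta)\le\min\{\Delta/2,\sqrt\Delta\},
\]
the bracket in~\eqref{eq:almost} is then at most $(7+13+\frac{24}5)\Delta\le25\Delta$.
\end{proof}

\section{Estimates with explicit scale-separation}\label{sec:eps}

We now apply the general results to the averaging problem
\[
L^\e=\frac1\e Q+G,\qquad0<\e\le1 .
\]
Here $Q$ and $G$ are generators, $Q$ is block-diagonal with an irreducible block $Q_y$ on each $\Lambda_y$, and $L^\e$ is irreducible. The number and the sizes of the clusters are arbitrary, so this contains the setting of~\cite[Section~4]{HS24}. Objects associated with $L^\e$ carry a superscript $\e$.

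\begin{theorem}\label{thm:eps}
There is a constant $C=C(Q,G)$ such that, for all $\e\in(0,1]$ and all initial data,
\begin{align}
\sup_{t\ge0}\RE(\cg^\e_t|\eta^\e_t)&\le\RE(\cg^\e_0|\eta^\e_0)+C\e,\label{eq:eps1}\\
\sup_{t\ge0}\|\cg^\e_t-\eta^\e_t\|_{\TV}&\le\|\cg^\e_0-\eta^\e_0\|_{\TV}+C\e.\label{eq:eps2}
\end{align}
If $\eta_0^\e(y)\ge c_0>0$ for all $y\in\Y$, then also
\begin{equation}\label{eq:eps3}
\sup_{t\ge0}\RE(\cg^\e_t|\eta^\e_t)\le\frac C{c_0}\bigl(\RE(\cg^\e_0|\eta^\e_0)+\e^2\bigr).
\end{equation}
In general none of the three powers of $\e$ can be increased, even if $\eta^\e_0=\cg^\e_0$.
\end{theorem}
\begin{proof}
We first check that $r\coloneqq\inf_\e\min_x\rho^\e(x)$ is positive (compare~\cite[Lemma~3.3]{HPST20}). The measure $\rho^\e$ is positive and continuous in $\e$, so it suffices to consider a limit point $\rho^0$ as $\e\to0$. It satisfies $Q^T\rho^0=0$, and hence $\rho^0=\sum_y\pi(y)\rho_y$, where $\pi\in\PP(\Y)$ and $\rho_y\in\PP_+(\Lambda_y)$ is stationary for $Q_y$. Summing $(L^\e)^T\rho^\e=0$ over a cluster eliminates $Q$. In the limit this shows that $\pi$ is stationary for the generator with entries $\sum_{x\in\Lambda_y,x'\in\Lambda_{y'}}\rho_y(x)G(x,x')$. That generator is irreducible because $L^\e$ is, and so $\pi$ and $\rho^0$ are positive.

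Consequently $\kappa\le\max_x|G(x,x)|$, $\kappa^*\le\kappa/r$ and $\Delta_t\le\log(1/r)$. Lemma~\ref{lem:LSI}(ii), applied to $(\rho^\e(\cdot|y),\e^{-1}Q_y)$, gives~\eqref{eq:LSI} with $\alpha=c/\e$ for some $c=c(Q,G)>0$, since additional jumps only increase the Fisher information. Now~\eqref{eq:eps1} and~\eqref{eq:eps2} follow from Theorems~\ref{thm:ent} and~\ref{thm:TV}.

If $\eta^\e_0\ge c_0$, then $\eta^\e_0\ge c_0\,\xi_\#\rho^\e$, and the effective dynamics preserves this inequality. Hence $\eta_t^\e\ge c_0r$, and~\eqref{eq:CKP} gives $\RE(\cg^\e_t|\eta^\e_t)\le(c_0r)^{-1}\|\cg^\e_t-\eta^\e_t\|_{\TV}^2$. Together with~\eqref{eq:eps2} and the CKP inequality this proves~\eqref{eq:eps3}.

For the last assertion we use the chain of~\cite[Section~4.4]{HS24}. It lives on $\{0,1,2,3\}$, has symmetric rates $\e^{-1},1,\e^{-1}$ on the three consecutive edges, and has clusters $\Lambda_0=\{0,1\}$ and $\Lambda_1=\{2,3\}$. Both effective rates equal $1/2$. Let $\mu_0=\delta_1$ and $\eta_0=\cg_0$. The probability of crossing the middle edge before time $\e$ is at most $\e$. For $s\le\e$ we therefore have $\mu^\e_s(1)=\frac12(1+e^{-2s/\e})+O(\e)$ and $\mu^\e_s(2)=O(\e)$. At time $t=\e$ the masses of the second cluster are
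\[
\cg^\e_\e(1)=\int_0^\e\bigl(\mu^\e_s(1)-\mu^\e_s(2)\bigr)ds=\frac{3-e^{-2}}4\,\e+O(\e^2),\qquad\eta^\e_\e(1)=\frac\e2+O(\e^2).
\]
For small $\e$ the total-variation error is thus at least $c'\e$ with $c'>0$, and so is $\RE(\cg^\e_\e|\eta^\e_\e)\ge\psi(\cg^\e_\e(1)|\eta^\e_\e(1))$. For the positive datum $\mu_0=\frac12(\delta_1+\rho)$, again with $\eta_0=\cg_0$, the total-variation error is halved by linearity. The CKP inequality then gives an entropy error of order at least $\e^2$.
\end{proof}

\begin{rem}
Estimate~\eqref{eq:eps1} removes the positivity assumption, as anticipated in~\cite[Remark~4.8]{HS24}. In all three numerical scenarios of~\cite[Section~5]{HS24} both clusters have positive initial mass, so that~\eqref{eq:eps3} applies. The roughly linear decay reported there can therefore not be the asymptotic rate of the exact solutions.
\end{rem}

\section{Optimality of the general estimates}\label{sec:sharp}

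We first show that the constant in Theorem~\ref{thm:ent} is exact, and then turn to the worst-case error for equal initial data.

\subsection{The constant in the entropy estimate}

\begin{prop}\label{prop:const}
Let $\kappa,\alpha>0$ and $c<\kappa/\alpha$. There are a chain and a map $\xi$ with maximal exit rate $\kappa$ which satisfy~\eqref{eq:LSI} with constant $\alpha$, positive initial data, and a time $t>0$ such that $\RE(\cg_t|\eta_t)>\RE(\cg_0|\eta_0)+c\Delta_t$.
\end{prop}
\begin{proof}
Let $\X=\{1,\dots,n\}\times\{\pm1\}$ with $n\ge3$. The chain jumps from $(i,\sigma)$ to $(i+1,\sigma)$, cyclically in $i$, at rate $\kappa$, and from $(n,\sigma)$ to $(n,-\sigma)$ at rate $\alpha/4$. Then $\rho$ is uniform. The two states $(n,\pm1)$ form one cluster, and all other clusters are singletons. A measure with density $1\pm\delta$ on the two-point cluster has relative entropy $\int_0^\delta\artanh(s)\,ds$ and Fisher information $\frac\alpha2\delta\artanh\delta$. Since $\artanh$ is convex on $[0,1)$, condition~\eqref{eq:LSI} holds.

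Take $f_0(i,\sigma)=1+\sigma\delta$. Let $\eta_0$ be proportional to $\cg_0e^{-w}$, where $w(i,\sigma)=\sigma\delta(1-i/n)$ is constant on clusters. As $\Rout(f_0)=0$, we have for $\delta\to0$
\[
\frac d{dt}\Delta_t\Big|_{t=0}=\frac{\alpha\delta^2}{2n}+O(\delta^3).
\]
In~\eqref{eq:dH} we have $f_0-u_0=\sigma\delta$ and $p=\sigma\delta(1-1/n)$ on the edge from $(n,\sigma)$ to $(1,\sigma)$. On the other $n-1$ edges of that cycle, $f_0=u_0$ and $p=-\sigma\delta/n$. Therefore
\[
\frac d{dt}\RE(\cg_t|\eta_t)\Big|_{t=0}=\frac{\kappa\delta^2}n\Bigl[\Bigl(1-\frac1n\Bigr)-\frac12\Bigl(1-\frac1n\Bigr)^2-\frac{n-1}{2n^2}\Bigr]+O(\delta^3)=\frac{\kappa\delta^2}{2n}\Bigl(1-\frac1n\Bigr)+O(\delta^3).
\]
Choose $n$ large, then $\delta$ small, and then $t$ small.
\end{proof}

\subsection{The worst-case error}

For $\e,H>0$ let $W(\e,H)$ be the supremum of $\|\cg_t-\eta_t\|_{\TV}$ over all finite irreducible chains, coarse-graining maps, initial data and times such that~\eqref{eq:LSI} holds and
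\[
\kappa/\alpha\le\e,\qquad\RE(\mu_0|\rho)\le H,\qquad\eta_0=\cg_0 .
\]
Let $W_{\mathrm{rev}}(\e,H)$ be the same supremum over reversible chains.

\begin{theorem}\label{thm:sharp}
There is a universal constant $c>0$ such that for all $\e\in(0,1]$ and $H>0$,
\begin{alignat}{2}
c\min\{1,\sqrt{\e H}\}&\le W(\e,H)&&\le2\min\{1,\sqrt{\e H}\},\label{eq:W}\\
c\min\{1,\e F(H)\}&\le W_{\mathrm{rev}}(\e,H)&&\le50\min\{1,\e F(H)\}.\label{eq:Wrev}
\end{alignat}
The lower bounds remain valid if $\mu_0$ is required to be in local equilibrium, i.e.\ if $\mu_0/\rho$ is constant on clusters.
\end{theorem}

The upper bounds follow from Theorems~\ref{thm:ent} and~\ref{thm:TV} and the CKP inequality. For each lower bound we construct a chain whose hidden variable remembers the last jump between clusters for a time of order $\e$.

\begin{proof}[Proof of the lower bound in~\eqref{eq:W}]
Let $n=\lceil4/\e\rceil$, so that $4\le n\le5/\e$. The visible variable is $y=(\sigma_1,\dots,\sigma_n,\omega)\in\{\pm1\}^{n+1}$, and the hidden variable is $(z,a)\in\{\pm1\}\times\{0,1\}$. Independent Poisson clocks, of total rate $n+1$, trigger the following moves:
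\begin{itemize}[itemsep=0pt]
\item \emph{read $i$}, at rate $1/n$ for each $i$: exchange $z$ and $\sigma_i$, and set $a=1$;
\item \emph{write}, at rate $1$: if $a=1$, exchange $z$ and $\omega$;
\item \emph{reset}, at rates $n-2$ and $1$ respectively: draw a new uniform $z$ and set $a=0$, respectively $a=1$.
\end{itemize}
The chain is irreducible. The component $a$ is itself Markov, being set to $1$ at rate $2$ and to $0$ at rate $n-2$, and every move preserves the uniform law of the signs. Under $\rho$ the signs are therefore uniform and independent of $a$, and $\rho(a=1)=2/n$. We have $\kappa\le2$, and by Lemma~\ref{lem:LSI}(i) the resets give~\eqref{eq:LSI} with $\alpha=n/2$. Hence $\kappa/\alpha\le\e$.

Let $\mu_0$ have density $\prod_i(1+\theta\sigma_i)$ with respect to $\rho$, where $\theta=\min\{1,\sqrt{H/n}\}$. Applying~\eqref{eq:CKP} to each factor gives $\RE(\mu_0|\rho)\le n\theta^2\le H$. In the effective dynamics $\omega$ flips at the constant rate $1/n$, so its mean remains zero. In the full dynamics its mean at time $t$ is $\theta q$, where $q$ is the probability that the sign held by $\omega$ at time $t$ was held by one of the $\sigma_i$ at time $0$.

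Let $t=n/4$. The latter event occurs if, for some $i$, $s\le t/2$ and $r\in(s,s+t/2]$,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the clock ``read $i$'' rings for the first time at $s$;
\item the next clock to ring is ``write'', at time $r$;
\item no write with $a=1$ takes place during $(r,t]$.
\end{enumerate}
There is at most one such triple $(i,s,r)$. Given the history up to time $r$, the expected number of writes with $a=1$ during $(r,t]$ is at most $\int_0^t(2/n+e^{-n\tau})\,d\tau\le3/4$, so that (c) has conditional probability at least $1/4$. Hence
\[
q\ge\frac14\int_0^{n/8}e^{-s/n}\,ds\int_0^{n/8}e^{-(n+1)\tau}\,d\tau\ge\frac{n\,e^{-1/8}(1-e^{-5/2})}{32(n+1)}\ge\frac1{50}.
\]
It follows that $\|\cg_t-\eta_t\|_{\TV}\ge\theta/50\ge\frac1{50}\min\{1,\sqrt{\e H/5}\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in~\eqref{eq:Wrev}]
For an integer $n\ge1$ let $m=145n$, $d=5m^2$ and
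\[
\Y=\Bigl\{y\in\mathbb Z^d:\sum_i|y_i|\le m\Bigr\},\qquad\X=\Y\times\{1,\dots,d\},\qquad\xi(y,z)=y .
\]
From $(y,z)$ the chain jumps to each of $(y\pm e_z,z)$ at rate $1/2$, provided the target lies in $\X$. The direction $z$ is redrawn uniformly at rate $1/\e$. This generator is symmetric and irreducible, $\kappa=1$, and~\eqref{eq:LSI} holds with $\alpha=1/\e$ by Lemma~\ref{lem:LSI}(i). The effective chain jumps to each neighbour in $\Y$ at rate $1/(2d)$. Let $\mu_0$ be uniform on $\Lambda_0$. Then, with a universal constant $C_1\ge1$,
\begin{equation}\label{eq:size}
\RE(\mu_0|\rho)=\log|\Y|\le m\log(2d+1)\le C_1n\log(1+n).
\end{equation}
We claim that at time $t=n$
\begin{equation}\label{eq:claim}
\|\cg_n-\eta_n\|_{\TV}\ge\tfrac1{64}\min\{1,n\e\}.
\end{equation}

To prove this we couple the two chains. Take independent Poisson processes on $[0,n]$ of \emph{steps}, at rate $1$, and \emph{redraws}, at rate $1/\e$. Let $V$ be the number of steps; the redraws divide the steps into blocks. Take also independent uniform directions $U_j$ and signs $\sigma_j$. At the $j$-th step the effective chain attempts the move $\sigma_je_{U_j}$. The full chain attempts $\sigma_je_{U_i}$, where $i$ is the first step in the block of $j$. Outside the event $\Omega_0$ that some block has at least two steps, the two positions agree.

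Let $D=\{y:\max_i|y_i|\ge2\}$, and condition on a realisation of the Poisson processes in $\Omega_0\cap\{V\le m\}$. Then no move is rejected. With probability at least $1-m^2/(2d)=9/10$ the directions $U_1,\dots,U_V$ are distinct, in which case the effective chain ends outside $D$. Independently, with probability at least $1/4$, the signs in the first block of size at least two have a sum of modulus at least $2$. If both events occur, the full chain ends in $D$. The conditional probabilities of ending in $D$ thus differ by at least $\frac9{40}-\frac1{10}=\frac18$, and
\begin{equation}\label{eq:diff}
\cg_n(D)-\eta_n(D)\ge\tfrac18\Prob(\Omega_0)-\tfrac98\Prob(\Omega_0,\,V>m).
\end{equation}
A unit time interval contains exactly two steps, with no redraw between them, with probability
\[
e^{-1}\int_0^1(1-\tau)e^{-\tau/\e}\,d\tau\ge e^{-1}\e\int_0^1(1-\tau)e^{-\tau}\,d\tau=e^{-2}\e .
\]
Hence $\Prob(\Omega_0)\ge1-\exp(-e^{-2}n\e)\ge\frac18\min\{1,n\e\}$. Next we count the pairs of steps with no redraw between them. The Mecke formula for Poisson processes gives
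\[
\Prob(\Omega_0,\,V>m)\le\iint_{0<s<s'<n}e^{-(s'-s)/\e}\,\Prob(V+2>m)\,ds\,ds'\le n\e\,\Prob(V\ge m-1).
\]
The left-hand side is also at most $\Prob(V\ge m-1)$, which is at most $1/144$ by Markov's inequality. So the right-hand side of~\eqref{eq:diff} is at least $(\frac1{64}-\frac1{128})\min\{1,n\e\}$, and~\eqref{eq:claim} follows.

If $H\ge C_1\log2$, take the largest $n$ with $C_1n\log(1+n)\le H$. Then
\[
F(H)\le F\bigl(C_1(n+1)\log(n+2)\bigr)\le C_2n
\]
for a universal $C_2$, and~\eqref{eq:size} and~\eqref{eq:claim} give the result. If $H<C_1\log2$, take $n=1$, so that $|\Y|$ is a universal number, and replace $\mu_0$ by $\theta\mu_0+(1-\theta)\rho$ with $\theta=\min\{1,\sqrt{H/|\Y|}\}$. By~\eqref{eq:CKP} its relative entropy is at most $\theta^2|\Y|\le H$, and by linearity the error is at least $\theta\e/64$. In this range of $H$ we have $F(H)\le C_3\theta$ for a universal $C_3$, which completes the proof.
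\end{proof}

\section{Conclusion and discussion}\label{sec:disc}

We have determined the optimal constant in the entropy estimate for the effective dynamics, and the order of its worst-case error in total variation. We end with three comments.

\textbf{Quality of a coarse-graining map.} The map $\xi$ enters the error terms only through the ratios $\kappa/\alpha$ and $\kappa^*/\alpha$, which do not depend on the unit of time. Neither the number of states nor the mixing of the effective chain plays a role. For non-reversible chains both ratios matter. In the example used for~\eqref{eq:W}, the reads enter a cluster at states of small conditional mass, so that $\kappa^*$ is comparable to $\alpha$ although $\kappa$ is much smaller.

\textbf{Comparison to diffusion processes.} Theorem~\ref{thm:TV} recovers the rate $\alpha^{-1}$ known for diffusions in total variation. In relative entropy there is no bound $\RE(\cg_t|\eta_t)\le C(\kappa/\alpha)^p\,\RE(\mu_0|\rho)$ with $p>1$ and a universal $C$, even for reversible chains started in local equilibrium with $\eta_0=\cg_0$. Indeed, for $\e=1/n$ in~\eqref{eq:size} and~\eqref{eq:claim} the left-hand side stays bounded away from zero, while the right-hand side is $O(n^{1-p}\log n)$.

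\textbf{General setting.} We have not tried to optimise the constant $50$. Our results concern time marginals on finite state spaces. Since no constant in Section~\ref{sec:general} depends on $|\X|$, except in Corollary~\ref{cor:HS}, we expect Theorems~\ref{thm:ent} and~\ref{thm:TV} to extend to countable state spaces with bounded exit rates, but we have not proved this.

\end{document}
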